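\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}

\title{Kinetic simulated annealing through the backward equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Monmarch\'e's convergence theorem for
the kinetic Langevin annealing, with an improved rate. It follows a bounded
solution of the backward Kolmogorov equation, and needs no entropy,
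log-Sobolev inequality or hypoelliptic regularity.
\end{abstract}

\section{Main result}

Let $U:\R^d\to\R$ be a potential to be minimized. The kinetic annealing is
the process $Z=(X,Y)$ on $\R^{2d}$ given by
\begin{equation}\label{EqSDE}
\left\{\begin{aligned}
\dd X_t&=Y_t\,\dd t,\\
\dd Y_t&=-\frac{\theta(\eps_t)}{\eps_t}\na U(X_t)\,\dd t
         -\frac1{\theta(\eps_t)}Y_t\,\dd t+\sqrt2\,\dd B_t,
\end{aligned}\right.
\end{equation}
where $B$ is a standard Brownian motion independent of $Z_0$. When the
temperature $\eps$ is frozen, the equilibrium density is proportional to
$\exp(-U(x)/\eps-|y|^2/(2\theta(\eps)))$. One expects $X_t$ to find the
global minima of $U$ if $\eps_t$ goes to zero slowly enough.

The admissible speed is set by the \emph{critical depth}
\[
E_*=\sup_{x}\ \inf_{\xi}\ \max_{\tau\in[0,1]}\big(U(\xi(\tau))-U(x)\big),
\]
where $x$ ranges over the local minima of $U$, and $\xi$ over the continuous
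paths from $x$ to the set of global minima. For reversible dynamics, the role
of such a constant is classical \cite{CHS,Hajek,HS,HKS,Miclo}. The
convergence of \eqref{EqSDE}, with a polynomial rate, is due to Monmarch\'e
\cite{Mon}, who used Villani's distorted entropy \cite{Villani}. That method
has since been applied to other kinetic dynamics \cite{CKP,HTW,WZ1}. Journel
and Monmarch\'e \cite{JM} treat much more general potentials by localization,
without a rate.

We give a different proof of the theorem of \cite{Mon}, under the following
conditions.

\begin{hyp}\label{Hypo}\
\begin{enumerate}[(i)]
\item $U$ is smooth, its derivatives have at most polynomial growth, and its
Hessian is bounded. For some $c_1,c_2,M>0$ and $r\in(0,1]$, and all $x$,
\[
c_1|x|^2-M\le U(x)\le c_2|x|^2+M,\qquad x\cdot\na U(x)\ge r|x|^2-M.
\]
\item $\eps_t$ is positive, non-increasing and tends to $0$. There is $E>E_*$
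such that $\partial_t(1/\eps_t)\le 1/(Et)$ for large $t$.
\item $\theta$ is smooth, $\theta(\eps)\ge l\eps$ for some $l>0$, and
$\theta(\eps)+|\theta'(\eps)|\le e^{o(1/\eps)}$ as $\eps\to0$.
\item $Z_0$ has finite moments of all orders.
\end{enumerate}
\end{hyp}

By (ii), the schedule is Lipschitz for large $t$. Inequalities that involve
its derivative are understood for almost every time.

\begin{thm}\label{Theo}
Under Assumption \ref{Hypo}, for every $\delta>0$,
\begin{equation}\label{EqMain}
\limsup_{t\to\infty}\ \eps_t\ln\PP\big(U(X_t)\ge\min U+\delta\big)\le-\delta.
\end{equation}
In particular $\PP(U(X_t)\le\min U+\delta)\to1$. If
$\partial_t(1/\eps_t)=1/(Et)$ for large $t$, then for all $\delta,\alpha>0$
there is $A>0$ such that, for $t\ge1$,
\[
\PP\big(U(X_t)\ge\min U+\delta\big)\ \le\ A\,t^{-\frac\delta E+\alpha}
\ \le\ A\,t^{-\frac1E\min\left(\delta,\frac{E-E_*}2\right)+\alpha}.
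\]
\end{thm}

\subsection{Organization of the paper}

Section \ref{SecSketch} explains the argument and where its ingredients come
from. Section \ref{SecPrelim} contains an inequality for the Gibbs measure,
the regularity of the backward equation and a moment bound. The one
hypocoercive computation is made in Section \ref{SecGamma}. It is integrated
in Section \ref{SecDissip}, and the theorem follows in Section \ref{SecConcl}.

\subsection{Remarks on Theorem \ref{Theo}}

\begin{itemize}
\item Theorem \ref{Theo} contains \cite[Theorem 1]{Mon}, whose rate is the
right-most expression above. The hypotheses of \cite{Mon} imply Assumption
\ref{Hypo}. They also require $U$ to be a Morse function and $Z_0$ to have a
smooth density with finite Fisher information. We use neither, so $Z_0$ may be
deterministic.

\item The exponent in \eqref{EqMain} is that of the Gibbs law itself. Such
estimates are known for overdamped diffusions \cite{Marquez,WZ2}, whereas the
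kinetic rates in \cite{Mon,HTW,WZ1} stop improving at $\delta=(E-E_*)/2$. We
do not prove a matching lower bound.

\item Our $E_*$ is the constant described in \cite[Section 3.1]{Mon}: a path
only has to reach \emph{some} global minimum. The constant that governs the
log-Sobolev inequality, used in \cite{JM,HTW}, asks for paths to \emph{every}
global minimum. It is at least $E_*$, with equality when the global minimum is
unique. The theorem therefore holds with either convention.
\end{itemize}

\section{Sketch of the proof}\label{SecSketch}

\subsection{The backward argument}

Let $f$ be a smoothed indicator of $\{U\ge\min U+\delta\}$, and let
$u_s(z)=\E(f(X_t)\mid Z_s=z)$. We follow $u_s$ over a window $[t-T,t]$, whose
length is much larger than the escape time $e^{E_*/\eps_t}$ and much smaller
than $t$. Let $k$ be somewhat larger than $e^{-\delta/\eps_t}$.

The Gibbs measure hardly moves during the window, so $\{u_s>k\}$ keeps a small
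Gibbs mass. Functions carried by such small sets satisfy a Poincar\'e
inequality with constant about $e^{E_*/\eps_t}$. Moreover, adding a suitable
quadratic form of $\na u$ to $u^2$ gives a bounded subsolution $\Phi$ of the
backward equation, which dissipates the whole gradient. So do the powers of
$\Phi$. By Gr\"onwall's Lemma, the Gibbs integral of $u_{t-T}^{2p}$ is then
at most about $k^{2p}$, even when $p$ is a small power of $t$. Since $u_{t-T}$
is Lipschitz, this forces $u_{t-T}\le3k$ on a large ball, and $Z_{t-T}$ lies
in that ball with high probability.

\subsection{Remarks}

\begin{itemize}
\item The proofs in \cite{Mon,CKP,HTW,JM,WZ1} follow the density of the
process relative to the Gibbs law. They need its regularity, and they must
justify the differentiation of a functional of its gradient. The latter step
is delicate: see the discussion of the truncation of \cite{Mon} in
\cite[Section 1]{JM}. The proofs that give a rate also rely on a
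low-temperature log-Sobolev inequality \cite{MS}. None of this is needed
here, because the law of $Z_t$ enters only through its moments. Besides basic
stochastic calculus, we quote only the classical backward Kolmogorov equation
and the Poincar\'e inequality on a Euclidean ball.

\item Taken separately, the tools are known. At fixed temperature, Talay
\cite{Talay} already used mixed derivatives of the backward solution, and
passed from integral to pointwise bounds. Lemma \ref{LemGamma} is a
Bernstein-type form of the computation of Talay and Villani \cite{Villani};
pointwise versions appear in \cite{Baudoin} and \cite[Section 4.1]{Mon}. The
Lyapunov function of Lemma \ref{LemMoment} is the usual one \cite{MSH,Talay}.
Lemma \ref{LemGibbs} combines the path method of \cite{HS,HKS} with an
integration by parts in the spirit of \cite{BBCG}. The use of $L^p$ norms with
large $p$ in annealing also goes back to \cite{HS,HKS}, and comparison with
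equilibrium over a time window is used in \cite{CHS,WZ2}. What we add is their
combination through the powers $\Phi^p$, in Sections \ref{SecDissip}
and~\ref{SecConcl}.
\end{itemize}

\section{Preliminary considerations}\label{SecPrelim}

We normalize $\min U=0$ and write $z=(x,y)$, $a_t=\theta(\eps_t)/\eps_t$ and
$b_t=1/\theta(\eps_t)$. Set
\begin{gather*}
L_t=y\cdot\na_x-(a_t\na U+b_ty)\cdot\na_y+\Delta_y,\qquad
\A=\partial_t+L_t,\\
H_t=\frac{U(x)}{\eps_t}+\frac{b_t|y|^2}2
   =b_t\Big(a_tU(x)+\frac{|y|^2}2\Big),\qquad
\mu_t(\dd z)=e^{-H_t(z)}\dd z.
\end{gather*}
The measure $\mu_t$ is \emph{not} normalized.

The letter $K=K_t$ denotes a non-decreasing function of $t$, at least $1$,
with $K_t=o(t^\alpha)$ for every $\alpha>0$. It may change from one occurrence
to the next, and estimates that contain it are claimed for large $t$ only.
Assumption \ref{Hypo}(ii) gives
\begin{equation}\label{EqCool}
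\frac1{\eps_t}\le\frac{\ln t}E+O(1),\qquad |\eps_t'|=O(1/t).
\end{equation}
Hence $e^{o(1/\eps_t)}\le K$, and Assumption \ref{Hypo}(iii) gives
\begin{equation}\label{EqSlow}
a_t+a_t^{-1}+b_t+b_t^{-1}\le K,\qquad |a_t'|+|b_t'|\le K/t.
\end{equation}
With the quadratic bounds on $U$, it follows that
\begin{equation}\label{EqH}
H_t\le K(1+|z|^2),\qquad |\partial_tH_t|\le\frac KtH_t,\qquad
\mu_t(1)\le\int e^{-H_t/2}\dd z\le K.
\end{equation}

\subsection{The Gibbs measure on small sets}

\begin{lem}\label{LemGibbs}
Let $\eta>0$. For large $t$, every bounded Lipschitz function $g$ with
$\mu_t(g\ne0)\le e^{-\eta/\eps_t}$ satisfies
\[
\mu_t(g^2)\le e^{(E_*+\eta)/\eps_t}\,\mu_t(|\na g|^2).
\]
\end{lem}

\begin{proof}
Write $\eps=\eps_t$, $\sigma=\eta/3$, $W(z)=U(x)+|y|^2/2$ and
$\nu=e^{-W/\eps}\dd z$. Constants $C$ do not depend on $\eps$ or $g$.
Substituting $\sqrt{a_t}\,y$ for $y$ turns $\mu_t$ into $a_t^{d/2}\nu$, and
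multiplies $|\na g|^2$ by at most $1+a_t$. Since $l\le a_t\le e^{o(1/\eps)}$,
it suffices to show, for small $\eps$, that
\begin{equation}\label{EqNu}
\nu(g\neq0)\le l^{-d/2}e^{-3\sigma/\eps}\quad\Longrightarrow\quad
\nu(g^2)\le Ce^{(E_*+2\sigma)/\eps}\,\nu(|\na g|^2).
\end{equation}

The divergence of $g^2e^{-W/\eps}z$ has integral zero, so
\[
\nu\big(g^2(z\cdot\na W-2d\eps)\big)=2\eps\,\nu(g\,z\cdot\na g)
\le\eps\,\nu\big(|z|^2g^2+|\na g|^2\big).
\]
As $z\cdot\na W\ge r|z|^2-M$, for $\eps\le r/2$ this gives
$\nu\big(g^2(\tfrac r2|z|^2-M-d)\big)\le\nu(|\na g|^2)$. The factor of $g^2$
is bounded below, and exceeds $1$ outside a fixed compact set $S$. Thus
\[
\nu(g^2)\le\nu(|\na g|^2)+C\,\nu(g^2\mathbf 1_S).
\]
By compactness, it remains to prove the bound in \eqref{EqNu} for the integral
of $g^2$ over some fixed neighbourhood of each point $z_0=(x_0,y_0)$.

The point $z_0$ is joined to a zero $z_1$ of $W$ inside the open set
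$O=\{W<W(z_0)+E_*+\sigma\}$. Indeed, first bring $y_0$ to $0$ along a segment.
Next, within the component of $x_0$ in $\{U<U(x_0)+\sigma\}$, move to a point
where $U$ is smallest. This point is a local minimum, and the definition of
$E_*$ provides the rest of the path. As $O$ is open, we may take the path
$\xi:[0,1]\to O$ piecewise linear. Choose a ball $\B$ centred at $0$, so small
that
\[
\xi([0,1])+\B\subset O,\qquad W>W(z_0)-\sigma\ \text{ on }z_0+\B,\qquad
W<\sigma\ \text{ on }z_1+\B.
\]
The volume of $\{g\ne0\}\cap(z_1+\B)$ is at most $l^{-d/2}e^{-2\sigma/\eps}$.
For small $\eps$, $g$ thus vanishes on at least half of $z_1+\B$. If $\bar g$
is its mean on that ball, the Cauchy--Schwarz and Poincar\'e inequalities give
\[
\int_{z_1+\B}g^2\,\dd z\le2\int_{z_1+\B}(g-\bar g)^2\,\dd z
\le C\int_O|\na g|^2\,\dd z.
\]
For almost every $h\in\B$,
\[
g(z_0+h)^2\le2g(z_1+h)^2+C\int_0^1|\na g(\xi(\tau)+h)|^2\,\dd\tau.
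\]
Integrating in $h$, we get $\int_{z_0+\B}g^2\,\dd z\le C\int_O|\na g|^2\,\dd z$.
The bounds on $W$ in $z_0+\B$ and in $O$ turn this into
$\nu(g^2\mathbf 1_{z_0+\B})\le Ce^{(E_*+2\sigma)/\eps}\nu(|\na g|^2)$, as
required.
\end{proof}

\subsection{Regularity for the backward equation}\label{SecReg}

On bounded time intervals, the drift of \eqref{EqSDE} is globally Lipschitz in
$z$. Hence $Z$ is defined for all times and its moments are locally bounded.
Let $f:\R^d\to[0,1]$ be smooth and constant outside a compact set. For large
$t$ and $s\in[t/2,t]$, set
\[
u_s(z)=\E f(X_t^{s,z})\in[0,1],
\]
where $Z^{s,z}$ is the solution started from $z$ at time $s$. Call a function
of $(s,z)$ \emph{regular} if it is $\mathcal C^{1,2}$ and if it grows, together
with these derivatives, at most polynomially in $z$, uniformly in
$s\in[t/2,t]$. No uniformity in $t$ is required.

For a diffusion with continuous coefficients that are Lipschitz in space, if
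the coefficients and $f$ have two continuous space derivatives of polynomial
growth, then $u$ is $\mathcal C^{1,2}$ and solves the backward Kolmogorov
equation \cite[Chapter 5, \S\S5--6]{Friedman}. Here it reads
\begin{equation}\label{EqBack}
\A u=\partial_su+L_su=0,\qquad u_t=f.
\end{equation}
Since the noise is additive, $z\mapsto Z_t^{s,z}$ is smooth for every Brownian
path. Gr\"onwall's Lemma bounds its first derivative by a constant and then,
inductively, each higher derivative by a polynomial in
$|z|+\sup_{[0,t]}|B|$. By dominated convergence, $u$ has space derivatives of
all orders, continuous in $(s,z)$ and of polynomial growth. We may therefore
differentiate $u_s=f+\int_s^tL_\tau u_\tau\,\dd\tau$ in $z$, and every
polynomial in $u$ and $\na u$ is regular.

For regular $\phi$ we have $\mu_s(L_s\phi_s)=0$, by integration by parts
against the Gaussian tails of $\mu_s$. Indeed, the field $(y,-a_s\na U)$ is
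divergence-free and orthogonal to $\na H_s$, and the rest of $L_s\phi$ is
$e^{H_s}\na_y\cdot(e^{-H_s}\na_y\phi)$. Consequently, $\mu_s(\phi_s)$ is
Lipschitz in $s$ and
\begin{equation}\label{EqDeriv}
\frac{\dd}{\dd s}\mu_s(\phi_s)=\mu_s(\A\phi_s)-\mu_s(\phi_s\,\partial_sH_s).
\end{equation}

\subsection{Moment estimates}

\begin{lem}\label{LemMoment}
For each integer $n\ge1$, $\E|Z_t|^{2n}\le K$, with $K$ depending on $n$.
\end{lem}

\begin{proof}
Let $R=1+4a_tU(x)+|y|^2+|y+b_tx|^2$. Then $|\na_yR|^2\le8R$ and, by
\eqref{EqSlow},
\[
(1+|z|^2)/K\le R\le K(1+|z|^2),\qquad|\partial_tR|\le KR/t.
\]
Since $L_t(y+b_tx)=-a_t\na U$, the terms in $y\cdot\na U$ cancel in $L_tR$,
which leaves
\[
L_tR=4d-2b_t|y|^2-2a_tb_t\,x\cdot\na U\le K-R/K.
\]
For large $t$ the last term absorbs $\partial_tR$, so $\A R\le K-R/K$ too.
Hence
\[
\A R^n\le nR^{n-1}(\A R+8n)\le K-R^n/K.
\]
By It\^o's formula, $\psi(t)=\E R_t(Z_t)^n$ satisfies $\psi'\le K_t-\psi/K_t$
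after some time $t_0$. It decreases whenever it exceeds the non-decreasing
function $K_t^2$, so $\psi(t)\le\max(\psi(t_0),K_t^2)$.
\end{proof}

\section{Gamma calculus}\label{SecGamma}

With $u$ as in Section \ref{SecReg}, let
\[
m=\sup_{s\in[t/2,t]}\big(a_s\|\na^2U\|_\infty+b_s\big),\qquad
\gamma=3+m^2+\|\na f\|_\infty^2.
\]
The number $\gamma$ does not depend on $s$, and $\gamma\le K$. Define
\[
v=\na_yu,\qquad w=\na_xu-\na_yu,\qquad
G=\frac{|v|^2+|w|^2}\gamma,\qquad\Phi=u^2+G,
\]
and note that $|\na u|^2=|v+w|^2+|v|^2\le3\gamma G$.

\begin{lem}\label{LemGamma}
On $[t/2,t]\times\R^{2d}$ we have $\A\Phi\ge G$ and $\Phi\le2$. In particular
$|\na u|^2\le6\gamma$.
\end{lem}

\begin{proof}
Differentiating \eqref{EqBack} gives $\A\na_xu=a_s\na^2U\,v$ and
$\A v=b_sv-\na_xu$. In other words,
\[
\A v=-w+(b_s-1)v,\qquad\A w=w+(a_s\na^2U-b_s+1)v.
\]
Since $\A(\phi^2)=2\phi\A\phi+2|\na_y\phi|^2$, we have $\A(u^2)=2|v|^2$ and
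\begin{align*}
\gamma\A\Phi&\ge2\gamma|v|^2+2|w|^2+2w\cdot(a_s\na^2U-b_s)v+2(b_s-1)|v|^2\\
&\ge|w|^2+(2\gamma-m^2-2)|v|^2\ \ge\ \gamma G.
\end{align*}
As $\Phi$ is regular and $\A\Phi\ge0$, It\^o's formula gives
$\Phi_s(z)\le\E\Phi_t(Z_t^{s,z})$. Finally, $\Phi_t=f^2+|\na f|^2/\gamma\le2$.
\end{proof}

\section{Dissipation of a high power}\label{SecDissip}

Fix $\delta>0$, and $\eta\in(0,\delta/3)$ so small that
\begin{equation}\label{EqEta}
\frac{E_*+\eta}E+6\eta<1.
\end{equation}
This is possible because $E>E_*$. Fix a smooth $f$ with
$\mathbf 1_{U\ge\delta}\le f\le\mathbf 1_{U\ge\delta-\eta}$, and set
\[
p=\lceil t^\eta\rceil,\qquad T=t/p^3,\qquad k=e^{-(\delta-3\eta)/\eps_t}.
\]
From now on $t$ is large, $s\in[t-T,t]$, and $K$ is always evaluated at $t$.
We have $K=o(\sqrt p)$ and, by \eqref{EqCool}, $0<\ln(1/k)=O(\ln t)=o(p)$.
This section establishes the following bound.

\begin{prop}\label{PropLp}
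For large $t$, $\mu_{t-T}\big(u_{t-T}^{2p}\big)\le Kk^{2p}$.
\end{prop}

\subsection{The cost of cooling}

\begin{lem}\label{LemCool}
For large $t$, every bounded regular $\phi\ge0$ satisfies
\[
T\frac{\dd}{\dd s}\mu_s(\phi_s)\ge
T\mu_s(\A\phi_s)-\mu_s(\phi_s)-e^{-p^2/2}\|\phi\|_\infty.
\]
\end{lem}

\begin{proof}
Since $\tau\le e^{\tau/2}$ for all real $\tau$, we have
$H_s\le p^2+e^{(H_s-p^2)/2}$. By \eqref{EqH},
\[
T\mu_s(\phi_s|\partial_sH_s|)\le\frac K{p^3}\mu_s(\phi_sH_s)
\le\frac Kp\mu_s(\phi_s)+\frac K{p^3}e^{-p^2/2}\|\phi\|_\infty.
\]
Insert this in \eqref{EqDeriv}, and use $K\le p$.
\end{proof}

\begin{lem}\label{LemSmall}
For large $t$ and all $s\in[t-T,t]$, $\mu_s(u_s>k)\le e^{-\eta/\eps_s}$.
\end{lem}

\begin{proof}
Lemma \ref{LemCool} with $\phi=u$ shows that
$e^{s/T}\big(\mu_s(u_s)+e^{-p^2/2}\big)$ is non-decreasing. Hence
$\mu_s(u_s)\le e\,\mu_t(f)+e^{1-p^2/2}$. Both terms are
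$o(e^{-(\delta-2\eta)/\eps_t})$: the second by \eqref{EqCool}, and the first
because, once $\eps_t\le1$,
\[
\mu_t(f)\le(2\pi\theta(\eps_t))^{d/2}\,
e^{-(\delta-\eta)(1/\eps_t-1)}\int e^{-U}\dd x.
\]
Markov's inequality gives $\mu_s(u_s>k)\le e^{-\eta/\eps_t}\le e^{-\eta/\eps_s}$.
\end{proof}

\subsection{End of the proof of Proposition \ref{PropLp}}

\begin{proof}
Let $V(s)=\mu_s(\Phi_s^p)$ and $D=p\,\Phi^{p-1}G$. The convexity of the $p$-th
power and Lemma \ref{LemGamma} give
\[
\A(\Phi^p)\ge D,\qquad\Phi^p\le u^{2p}+D.
\]
The function $g=(u_s^p-k^p)_+$ is bounded and Lipschitz, with
\[
u_s^{2p}\le2k^{2p}+2g^2,\qquad
|\na g|^2\le p^2u_s^{2p-2}|\na u_s|^2\le3\gamma pD_s.
\]
By Lemma \ref{LemSmall}, we may apply Lemma \ref{LemGibbs} to $g$ at time $s$.
As $\eps_s\ge\eps_t$, this yields
\[
V(s)\le Kk^{2p}+\big(1+6\gamma p\,e^{(E_*+\eta)/\eps_t}\big)\mu_s(D_s)
\le Kk^{2p}+\frac T{p^2}\,\mu_s(D_s).
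\]
The last step holds because $T/p^2=t/p^5$, while
$\gamma p^6e^{(E_*+\eta)/\eps_t}=o(t)$ by \eqref{EqCool} and \eqref{EqEta}.

Now apply Lemma \ref{LemCool} to $\Phi^p\le2^p$. Since $\ln(1/k)=o(p)$, we
have $2^pe^{-p^2/2}\le k^{2p}$, and so
\[
TV'\ge p^2(V-Kk^{2p})-V-k^{2p}\ge\frac{p^2}2\big(V-3Kk^{2p}\big).
\]
Integrating from $t-T$ to $t$, and using $V(t)\le2^pK$, we obtain
\[
V(t-T)\le3Kk^{2p}+e^{-p^2/2}V(t)\le4Kk^{2p}.
\]
The proposition follows, since $u^{2p}\le\Phi^p$.
\end{proof}

\section{Conclusion}\label{SecConcl}

The exponent $p$ is large enough to turn Proposition \ref{PropLp} into a
pointwise bound.

\begin{lem}\label{LemPoint}
For large $t$, $u_{t-T}(z)\le3k$ whenever $|z|^4\le p$.
\end{lem}

\begin{proof}
Suppose that $u_{t-T}(z)>3k$ at such a point. By Lemma \ref{LemGamma},
$u_{t-T}\ge2k$ on the ball with centre $z$ and radius $k/\sqrt{6\gamma}\le1$.
This ball has volume at least $k^{2d}/K$, and on it $H_{t-T}\le K\sqrt p$ by
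\eqref{EqH}. Proposition \ref{PropLp} then gives
\[
(2k)^{2p}\,\frac{k^{2d}}K\,e^{-K\sqrt p}\le Kk^{2p}.
\]
Thus $4^p\le K^2k^{-2d}e^{K\sqrt p}=e^{o(p)}$, which is false for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo}]
Fix an integer $n>\delta/(\eta E)$. By the Markov property and Lemmas
\ref{LemPoint} and \ref{LemMoment},
\[
\PP\big(U(X_t)\ge\delta\big)\le\E\,u_{t-T}(Z_{t-T})
\le3k+\PP\big(|Z_{t-T}|^4>p\big)\le3k+Kp^{-n}.
\]
We have $Kp^{-n}=o(t^{-\delta/E})$, and $t^{-\delta/E}=O(k)$ by
\eqref{EqCool}. Therefore, for large $t$,
\[
\PP\big(U(X_t)\ge\delta\big)\le4e^{-(\delta-3\eta)/\eps_t}.
\]
Since $\eta$ is arbitrarily small, this proves \eqref{EqMain}, and the
probability tends to $0$. If $\partial_t(1/\eps_t)=1/(Et)$ for large $t$, then
$1/\eps_t=(\ln t)/E+O(1)$, and the right-hand side is
$O(t^{-(\delta-3\eta)/E})$. Take $3\eta\le\alpha E$, and enlarge $A$ to cover
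bounded times.
\end{proof}

\end{document}
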